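# Exact and Third-Order Solutions for Data-Efficient Minimax Change Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quickest change detection is considered for a detector that may use only a fraction $\beta$ of the observations before the change. For fixed $\beta$, the DE-CuSum algorithm is known to be optimal up to a bounded term as the false alarm rate $\alpha$ goes to zero. Here Lorden's version of the problem is solved exactly for all $\alpha$ and $\beta$: apart from a range of large $\alpha$, the optimal rule is a CuSum test that idles only at zero. Pollak's version is reduced non-asymptotically to a scalar control problem, and its value is found up to $o(1)$. Both minimax delays are also determined to first order uniformly in $\beta$. They separate when $\beta$ is small, and DE-CuSum can then fail to be first-order optimal.

## I. Introduction

In quickest change detection, the density of a sequence of independent observations switches from $f_0$ to $f_1$ at an unknown time. The switch must be detected quickly, at a false alarm rate of at most $\alpha$. The two standard minimax criteria are those of Lorden [2] and Pollak [3]. When every observation is available, Page's CuSum test [4] is exactly optimal for the first [5]. A randomized Shiryaev–Roberts test is optimal up to $o(1)$, or *third-order optimal*, for the second [3], [6]. Tajer [7] has recently given an exact variational description of Pollak's value.

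Banerjee and Veeravalli [1] added the requirement that at most a fraction $\beta$ of the pre-change observations be taken. Their main theorem states that for fixed $\beta$ the DE-CuSum algorithm has delay $(1+o(1))|\log\alpha|/I$ under both criteria, where $I=D(f_1\|f_0)$. Its excess over the CuSum delay is bounded, but their lower bound does not involve $\beta$. The extensions in [8], [9] have the same precision.

The closest converse is due to Cao [10]. He treats finite alphabets, somewhat different false alarm and budget constraints, and a sampling rate of order $1/|\log\alpha|$. He finds Lorden's delay up to $O(\log|\log\alpha|)$, using the weights of [5] and a fixed sleep after each failed test. The constant $c_L$ below is his waiting coefficient. Sequential tests separated by pauses were studied for Brownian motion by Assaf and Ritov [11], and two-threshold Bayesian rules in [12], [13].

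In this paper we prove the following.

1. Lorden's problem has an explicit exact solution for all $\alpha$ and $\beta$, without moment conditions (Theorem 1).
2. Pollak's value is given by a scalar control problem, with a relative error that vanishes whenever $\beta/\alpha\to\infty$ (Theorem 2).
3. For each $\beta$, Pollak's value has an expansion with error $o(1)$ (Theorem 3). The constant term is attained by threshold sampling if $\beta$ is small or $I\ge\log2$ (Theorem 4).
4. As $\beta/\alpha\to\infty$, the two values are asymptotic to $\log(\beta/\alpha)/I+c_L/\beta$ and $\log(\beta/\alpha)/I+c_P/\beta$, with explicit constants $c_P<c_L$ (Theorem 5).

Section II gives the formulation, and explains why the duty cycle of [1] has to be strengthened at this precision. Sections III and IV treat the two criteria, and Section V treats the trade-off with $\beta$. The lemmas are proved in the Appendix.

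## II. Data-Efficient Minimax Formulation

Under $\mathbb P_\nu$ the variables $X_n$ are independent, with density $f_0$ for $n<\nu$ and $f_1$ for $n\ge\nu$. Under $\mathbb P_\infty$ there is no change. The two laws are distinct and mutually absolutely continuous. Put
$$L_n=\frac{f_1(X_n)}{f_0(X_n)},\qquad S_n=\sum_{k\le n}\log L_k,\qquad \theta=\mathbb E_\infty\sqrt L<1,\qquad \gamma=\frac1\alpha ,$$
where $L$ is a generic copy of $L_1$. The letter $K$ denotes finite constants that do not depend on $\alpha$.

A policy $\Psi$ chooses $M_n\in\{0,1\}$ before slot $n$, sees $X_n$ only if $M_n=1$, and stops at a time $\tau\ge1$. It may randomize. Let $\mathcal I_n$ record its decisions, including whether it has stopped, and the values seen in slots $1,\dots,n$. On the history before slot $n\ge\nu$,
$$\frac{d\mathbb P_\nu}{d\mathbb P_\infty}=\prod_{k=\nu}^{n-1}L_k^{M_k}.\tag{1}$$
As in [1], $\mathsf{FAR}=1/\mathbb E_\infty\tau$ and
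$$\mathsf{CADD}=\sup_n\mathbb E_n[\tau-n\mid\tau\ge n],\qquad \mathsf{WADD}=\sup_n\operatorname{ess\,sup}\mathbb E_n[(\tau-n)^+\mid\mathcal I_{n-1}].$$
Write $T=\mathbb E_\infty\tau$ and $N=\mathbb E_\infty\sum_{n\le\tau}M_n$. We may assume $T<\infty$. Indeed, if $\mathsf{CADD}<\infty$, then Markov's inequality and a change of measure give $k$ and $c>0$ with $\mathbb P_\infty(\tau<n+k\mid\tau\ge n)\ge c$ for all $n$.

The observation cost in [1] is
$$\mathsf{PDC}=\limsup_n\frac1n\,\mathbb E_\infty\Big[\sum_{k<n}M_k\,\Big|\,\tau\ge n\Big].$$
This depends only on what the policy does long after it is likely to have stopped, so it can be controlled for free.

**Proposition 1.** *Suppose $\mathbb P_\infty(\tau>n)>0$ for all $n$, and let $\varepsilon>0$. Then $\Psi$ can be modified to have $\mathsf{PDC}=0$, while $\mathsf{FAR}$, $\mathsf{CADD}$, $\mathsf{WADD}$ and $N/T$ increase by at most $\varepsilon$.*

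*Proof.* Follow $\Psi$ through slot $n_0$. Afterwards observe nothing, and stop in each slot with probability $1-\eta$. Then $\mathsf{PDC}=0$. The new stopping time is at most $\tau$ plus an independent geometric variable of mean $\eta/(1-\eta)$. A change after $n_0$ is detected with that mean delay. Finally, $T$ and $N$ tend to their old values as $n_0\to\infty$. ∎

The infimal delay under $\mathsf{PDC}\le\beta$ is thus the classical one, up to an arbitrarily small change in $\alpha$. We use instead
$$\mathsf{DC}(\Psi)=N/T .$$
This is the long-run fraction of slots observed when the detector is restarted after each false alarm. The bound used to choose the parameter $\mu$ in [1] applies to $\mathsf{DC}$ as well, so the main theorem of [1] holds for this metric. By Proposition 1, the constraint of [1] can be imposed in addition at arbitrarily small cost.

**Problem 1 (Lorden).** Minimize $\mathsf{WADD}+1$ subject to $\mathsf{FAR}\le\alpha$ and $\mathsf{DC}\le\beta$.

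**Problem 2 (Pollak).** Minimize $\mathsf{CADD}+1$ under the same constraints.

Here $\alpha,\beta\in(0,1]$. The infima are denoted by $\mathsf W(\alpha,\beta)$ and $\mathsf C(\alpha,\beta)$, and $\mathsf C\le\mathsf W$.

The results involve the ladder variables $\sigma=\inf\{n\ge1:S_n\le0\}$ and $a=e^{S_\sigma}$. Define
$$m=\mathbb E_\infty\sigma,\qquad p=1-\mathbb E_\infty a=\mathbb P_1(\sigma=\infty),\qquad p_2=1-\mathbb E_\infty a^2,$$
$$c_L=\frac mp,\qquad c_P=\frac{mp_2}{2p^2}.$$
We have $m<\infty$ because $\mathbb P_\infty(S_n>0)\le\theta^n$. Also $0<p<p_2<2p$, so $c_L/2<c_P<c_L$.

Let $U(t)=\mathbb E_1\inf\{n\ge0:S_n\ge t\}$. This function is finite, nondecreasing and subadditive, so $U(t)\le K(1+t)$ for $t\ge0$. If $I<\infty$, then $U(t)\sim t/I$. If moreover $\log L$ is non-arithmetic, Blackwell's theorem for first passage times [15, Ch. 3] gives
$$U(t+s)-U(t)\to s/I\qquad(t\to\infty).\tag{2}$$

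## III. The Lazy CuSum Algorithm

For any policy put $Z_0=0$, $Y_n=\max\{1,Z_n\}$ and $Z_n=Y_{n-1}L_n^{M_n}$. Thus $\log Y_n$ is the CuSum statistic of the observed data.

**Algorithm 1 (Lazy CuSum).** Fix $A>1$ and $q\in(0,1]$. If $Y_{n-1}>1$, take $X_n$. If $Y_{n-1}=1$, take $X_n$ with probability $q$. Stop when $Y_n>A$, and stop with a fixed probability when $Y_n=A$.

A *cycle* starts with an observation taken at $Y=1$, and ends when $Y$ returns to $1$ or the test stops. Let $m_A$ be its mean length under $\mathbb P_\infty$. Let $\pi_A$ be the $\mathbb P_1$-probability that it ends in an alarm.

The observed data pass through an ordinary CuSum test, whose sample size we call $\tau_C$. With randomization at the threshold, $\mathbb E_\infty\tau_C$ takes every value above $1/\mathbb P_\infty(L>1)$. So if $\alpha<\beta\,\mathbb P_\infty(L>1)$ we can choose the parameters to satisfy
$$\mathbb E_\infty\tau_C=\beta/\alpha,\qquad (1-q)/q=(1/\beta-1)\,m_A.\tag{3}$$
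Each cycle is preceded by $(1-q)/q$ idle slots on average. Wald's identity therefore gives $\mathsf{FAR}=\alpha$ and $\mathsf{DC}=\beta$.

For larger $\alpha$ no memory is needed.

**Algorithm 2.** In each slot observe with probability $\beta$. Stop if the size-$\alpha$ Neyman–Pearson test based on $L_n^{M_n}$ rejects.

If $\alpha\ge\beta\,\mathbb P_\infty(L>1)$, the critical value $c$ of this test can be taken in $[0,1]$. Its power is then
$$\pi=c\alpha+1-c+\beta\,\mathbb E_\infty(c-L)^+.$$

### A. Exact optimality

**Lemma 1.** *Let $A>1$ and let $r:[1,\infty)\to\mathbb R$ be nonincreasing. There are $\lambda\in\mathbb R$ and a bounded function $V\ge0$, vanishing on $[A,\infty)$, such that*
$$r(y)-\lambda+\mathbb E_\infty V(\max\{1,yL\})\le V(y)\qquad(y\ge1),$$
*with equality for $y\le A$.*

**Theorem 1.** *If $\alpha<\beta\,\mathbb P_\infty(L>1)$, then Algorithm 1 with (3) solves Problem 1 exactly, and*
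$$\mathsf W(\alpha,\beta)=\mathbb E_1\tau_C+\Big(\frac1\beta-1\Big)\frac{m_A}{\pi_A}=\mathsf W\Big(\frac\alpha\beta,1\Big)+\Big(\frac1\beta-1\Big)\frac{m_A}{\pi_A}.\tag{4}$$
*Otherwise Algorithm 2 solves it exactly, and $\mathsf W(\alpha,\beta)=1/\pi$.*

*Proof.* We use the weights of Moustakides [5]. For any policy,
$$Y_{n-1}=\sum_{\nu\le n}(1-Z_{\nu-1})^+\prod_{k=\nu}^{n-1}L_k^{M_k}.$$
Put $\xi=\mathbb E_\infty\sum_{n=0}^{\tau-1}(1-Z_n)^+$, so that $1\le\xi\le T$. By (1),
$$\mathbb E_\infty\sum_{n\le\tau}Y_{n-1}=\sum_\nu\mathbb E_\nu\big[(1-Z_{\nu-1})^+(\tau-\nu+1)^+\big]\le(\mathsf{WADD}+1)\,\xi.\tag{5}$$

*First case.* Let $d$ be the middle expression in (4). By Wald's identity it is the mean time to alarm of Algorithm 1 under $\mathbb P_1$, from the state $Y=1$. A run started at $y>1$ and fed the same observations stops no later and visits $1$ no more often. Hence $\mathsf{WADD}+1=d$. Equality holds in (5), because its weights vanish unless $Y_{\nu-1}=1$.

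Apply Lemma 1 to $r(y)=d\,\mathbb E_\infty(1-yL)^++1-y$. Take any policy with finite $\mathsf{WADD}$ and with $\mathsf{DC}=\beta$. Given the past and $M_n$, the $\mathbb P_\infty$-mean of
$$1-Y_{n-1}-\lambda M_n+d(1-Z_n)^++V(Y_n)$$
is at most $V(Y_{n-1})$. For $M_n=1$ this is Lemma 1. For $M_n=0$ the expression equals $1-Y_{n-1}+V(Y_{n-1})$. Sum over $n\le\tau$ and drop the nonnegative terms $d(1-Z_\tau)^+$ and $V(Y_\tau)$. This gives
$$(1-\lambda\beta)\,T+\Big(d\xi-\mathbb E_\infty\sum_{n\le\tau}Y_{n-1}\Big)\le d+V(1).\tag{6}$$

For Algorithm 1 every step is an equality and the bracket is zero. Therefore $(1-\lambda\beta)/\alpha=d+V(1)>0$.

Now suppose a policy has $\mathsf{DC}\le\beta$ and $\mathsf{WADD}+1<d$. By taking extra observations at random and ignoring them, we can make $\mathsf{DC}=\beta$ without changing $\tau$ or increasing $\mathsf{WADD}$. By (5) the bracket in (6) is positive. Hence $T<1/\alpha$, and the policy is infeasible. This proves the first equality in (4). The second follows by applying the first to $(\alpha/\beta,1)$.

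*Second case.* Algorithm 2 is feasible and has $\mathsf{WADD}+1=1/\pi$. For any feasible policy use $(1-z)^+\le1-c+(c-z)^+$. Since $Z_n\ge1$ in a skipped slot and $Z_n\ge L_n$ in an observed one,
$$\xi\le1+(1-c)(T-1)+\beta T\,\mathbb E_\infty(c-L)^+\le\pi T.$$
The left side of (5) is at least $T$, so $\mathsf{WADD}+1\ge1/\pi$. ∎

We have $m_A\le m$ and $\pi_A\ge p$, and $m_A/\pi_A\to c_L$ as $\beta/\alpha\to\infty$. A cycle ends in a false alarm with probability less than $1/A$, so $A<\beta\gamma$. In the first case of the theorem we therefore have
$$\mathsf W(\alpha,\beta)\le U(\log\beta\gamma)+c_L/\beta.\tag{7}$$

**Remark 1.** If $(1-q)/q$ is an integer, a fixed wait of that length before each cycle is also exactly optimal. Otherwise, rounding the wait up costs at most $1/p$ slots. In contrast with DE-CuSum, the wait does not depend on the undershoot.

## IV. Analysis of Pollak's Problem

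For any policy define
$$x_1=1,\qquad x_{n+1}=1+x_nL_n^{M_n}.$$
Thus $R_n=x_{n+1}-1$ is the Shiryaev–Roberts statistic of the observed data, and $R_n-n$ is a $\mathbb P_\infty$-martingale. Write
$$\langle f\rangle=\frac1T\,\mathbb E_\infty\sum_{n\le\tau}f(x_n,M_n).$$
By (1), the stationary delay of [14] satisfies
$$\mathsf{SADD}:=\frac1T\sum_\nu\mathbb E_\nu(\tau-\nu+1)^+=\langle x\rangle\le\mathsf{CADD}+1.$$
Let $\mathsf S(\alpha,\beta)$ be its infimum under the constraints of Problem 2.

### A. Reduction to a scalar control problem

The first lemma plays the role of Pollak's quasi-stationary start [3], and it applies to any policy.

**Lemma 2.** *If $\mathbb E_1\tau<T$, there is a policy with the same $T$ and $\mathsf{DC}$ for which*
$$\mathsf{CADD}+1\le\frac{\mathsf{SADD}(\Psi)}{1-\mathbb E_1\tau/T},$$
*where the right side refers to $\Psi$. The new policy has $\mathbb P_\infty(M_n=1\mid\text{no alarm before }n)=\mathsf{DC}$ for every $n$.*

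For $d,\lambda\ge0$ let
$$\mathcal V(d,\lambda)=\inf\mathbb E_\infty\sum_{n\le\tau}(x_n-d+\lambda M_n),$$
where $\tau=0$ is also allowed, so that $\mathcal V\le0$. This is an unconstrained Markov control problem in the single state variable $x_n$.

**Theorem 2.** *For all $\alpha$ and $\beta$,*
$$\mathsf S(\alpha,\beta)=\max_{d,\lambda\ge0}\{d-\lambda\beta+\alpha\mathcal V(d,\lambda)\}.$$
*If $\varepsilon_0=2\alpha\mathsf W(\alpha/2,\beta/2)<1$, then*
$$\mathsf S(\alpha,\beta)\le\mathsf C(\alpha,\beta)\le\frac{\mathsf S(\alpha,\beta)}{1-\varepsilon_0}.$$

By (7), $\varepsilon_0\to0$ whenever $\beta/\alpha\to\infty$. For fixed $\beta$ the theorem gives $\mathsf C-\mathsf S=O(\alpha\log^2\alpha)$.

*Proof.* A feasible policy has $T(\mathsf{SADD}-d+\lambda\beta)\ge\mathcal V$ and $T\ge\gamma$. Hence, for all $d,\lambda\ge0$,
$$\mathsf S(\alpha,\beta)\ge d-\lambda\beta+\alpha\mathcal V(d,\lambda).\tag{8}$$

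Let $\Gamma(\Psi)=\mathbb E_\infty\sum_{n\le\tau}x_n$. Let $\Phi(t,n)$ be its infimum over policies with $\tau\ge0$, $T=t$ and $N\le n$. Policies can be mixed, so $\Phi$ is convex. It is also finite, and nonincreasing in $n$. Take a subgradient $(d,-\lambda)$ at $(\gamma,\beta\gamma)$, and write $\Phi^*=\Phi(\gamma,\beta\gamma)$. Then $\lambda\ge0$ and
$$\mathcal V(d,\lambda)=\Phi^*-d\gamma+\lambda\beta\gamma .$$
Since $\mathcal V\le0$, we have $d>0$.

Choose $\Psi$ with $T=\gamma$, $N\le\beta\gamma$ and $\Gamma\le\Phi^*+\varepsilon$. Replace its first slot by a simulation from $f_0$. The resulting policy has stopping time $(\tau-1)^+$, and its value of $\Gamma$ is $\Gamma(\Psi)-\mathbb E_1\tau$. Therefore
$$\Gamma(\Psi)-\mathbb E_1\tau-d(\gamma-1)+\lambda\beta\gamma\ge\mathcal V(d,\lambda),$$
which gives $\mathbb E_1\tau\le d+\varepsilon$.

Conditioning $\Psi$ on $\{\tau\ge1\}$ divides $T$, $N$, $\Gamma$ and $\mathbb E_1\tau$ by the same probability. The conditioned policy is feasible, with $\mathsf{SADD}\le\alpha(\Phi^*+\varepsilon)$ and $\mathbb E_1\tau/T\le\alpha(d+\varepsilon)$. So equality holds in (8) for this pair $(d,\lambda)$. Lemma 2 gives $\mathsf C\le\mathsf S/(1-\alpha d)$ if $\alpha d<1$.

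Finally, (8) at $(\alpha/2,\beta/2)$ gives $\mathsf S(\alpha/2,\beta/2)\ge(d+\mathsf S(\alpha,\beta))/2$. Hence $\alpha d\le\varepsilon_0$. ∎

### B. The minimax delay up to $o(1)$

From now on $I<\infty$. Put
$$\psi(x)=\int_{x-1}^x\log y\,dy,\qquad \delta_A(x)=\int_{x-1}^xU\Big(\log\frac Ay\Big)dy,\qquad k_0=\int_0^\infty U(t)e^{-t}dt.$$

A *design* is a law of a pair $(x,M)\in[1,\infty)\times\{0,1\}$ such that $\mathbb E\sqrt x<\infty$ and $1+xL^M$ has the same law as $x$. Here $L$ is independent of $(x,M)$ and has its $\mathbb P_\infty$-law. The *duty* of a design is $\mathbb P(M=1)$. Define
$$G(\beta)=\inf\Big\{\mathbb E\big[x(1-M)-\psi(x)/I\big]:\ \text{designs of duty at most }\beta\Big\}.\tag{9}$$
This problem involves neither $\alpha$ nor a stopping time.

**Lemma 3.** *Let $A\ge2$.*

*(a) Every policy satisfies*
$$\mathsf{SADD}\ge\langle x(1-M)+\delta_A(x)\rangle-k_0A/T.$$
*If $\tau=\inf\{n:x_{n+1}>A\}$, the two sides differ by at most $U(1)/T$.*

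*(b) Every policy satisfies $\langle M\sqrt x\rangle\le(1-\theta)^{-1}$, and hence*
$$\langle\sqrt x\rangle\le(1-\theta)^{-1}+\langle x(1-M)\rangle^{1/2}.$$
*The same bounds hold for expectations under a design.*

*(c) We have $|\delta_A(x)-U(\log A)|\le K(1+\log x)$. Under (2), $\delta_A(x)-U(\log A)\to-\psi(x)/I$ locally uniformly as $A\to\infty$.*

**Lemma 4.** *Fix a design of duty $\beta'$ with $Q=\mathbb E[x(1-M)]<\infty$. There are policies with $\tau=\inf\{n:x_{n+1}>A\}$ and $A-1\le T<\infty$ such that, as $A\to\infty$,*
$$\limsup\mathsf{DC}\le\beta',\qquad\limsup\langle x(1-M)\rangle\le Q,\qquad\liminf\langle\psi\rangle\ge\mathbb E\psi(x).$$

**Theorem 3.** *Suppose $I<\infty$ and $\log L$ is non-arithmetic. For each $\beta\in(0,1]$, $G(\beta)$ is finite, and as $\alpha\to0$,*
$$\mathsf C(\alpha,\beta)=U(|\log\alpha|)-\frac{1+\log(Ik_0)}I+G(\beta)+o(1).$$
*In particular, $\mathsf C(\alpha,\beta)-\mathsf C(\alpha,1)\to\kappa(\beta):=G(\beta)-G(1)$.*

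*Proof.* Put $A_0=\gamma/(Ik_0)$. By Theorem 2 and (2), it suffices to show that
$$\mathsf S(\alpha,\beta)-U(\log A_0)\to G(\beta)-1/I.$$

*Lower bound.* Take feasible policies with $\mathsf{SADD}\le\mathsf S+o(1)$. By (7) and Lemma 3(a),(c), the quantity $\langle x(1-M)\rangle-K\langle\log x\rangle$ is bounded above. Lemma 3(b) then shows that $\langle x(1-M)\rangle$ and $\langle\sqrt x\rangle$ are bounded. So the probability measures $\langle\cdot\rangle$ are tight, and $\log x$ is uniformly integrable under them.

For bounded continuous $f$, telescoping gives
$$\big|\langle\mathbb E_\infty f(1+xL^M)-f(x)\rangle\big|\le2\|f\|_\infty/T\to0.$$
Every weak limit is therefore a design of duty at most $\beta$, and it has finite cost by Fatou's lemma. Apply Lemma 3(a),(c) with $A=A_0$, noting that $k_0A_0/T\le1/I$. We obtain
$$\liminf\,[\mathsf S-U(\log A_0)]\ge G(\beta)-1/I,$$
and also $G(\beta)<\infty$. Lemma 3(b) gives $G(\beta)>-\infty$.

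*Upper bound.* Mixtures of designs are designs, so $G$ is convex, and hence continuous on $(0,1)$. Choose a design of cost at most $G(\beta)+\varepsilon$, with duty strictly below $\beta$ if $\beta<1$. The policies of Lemma 4 then have $\mathsf{DC}\le\beta$ for large $A$, and $\langle\sqrt x\rangle$ stays bounded. So for each fixed $s>0$,
$$\langle\delta_{sA}\rangle=U(\log A)+\frac{\log s-\langle\psi\rangle}I+o(1).$$

Apply the second statement of Lemma 3(a) at level $A$, and the first at level $sA$, to the same policy. Subtracting gives
$$(s-1)\,k_0A/T\ge(\log s)/I-o(1).$$
Letting $s\to1$ from both sides shows that $k_0A/T\to1/I$.

Now take $A=(1+\varepsilon)A_0$. The policy is feasible for small $\alpha$, and
$$\mathsf{SADD}\le U(\log A_0)+\frac{\log(1+\varepsilon)-1}I+G(\beta)+\varepsilon+o(1).$$
Since $\varepsilon$ is arbitrary, the proof is complete. ∎

For $\beta=1$, expansions of this accuracy are given in [6].

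### C. Threshold sampling

A *threshold design* with threshold $B\ge1$ has $M=0$ on $\{x<B\}$ and $M=1$ on $\{x>B\}$.

**Lemma 5.** *There is $B_0\ge1$, equal to $1$ if $I\ge\log2$, with the following property. For each $B\ge B_0$ there are $c\in\mathbb R$, $\lambda\ge0$ and a function $H=O(\sqrt x)$ such that*
$$x(1-M)-\frac{\psi(x)}I+\lambda M-c+\mathbb E_\infty H(1+xL^M)-H(x)\ge0$$
*for all $x\ge1$ and $M\in\{0,1\}$. Equality holds if $M=0$ and $x\le B$, or if $M=1$ and $x\ge B$.*

**Theorem 4.** *If $\beta\le1/(B_0+1)$, or if $I\ge\log2$, the infimum in (9) is attained by a threshold design of duty $\beta$.*

*Proof.* Let $\mathcal D(B)$ be the set of duties of threshold designs with threshold $B$. It is nonempty: run the rule "observe iff $x_n\ge B$" for $n$ slots, and take a weak limit of $\langle\cdot\rangle$ as above. It is convex, and by Lemma 3(b) and weak compactness it has a closed graph in $B$.

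We have $1\in\mathcal D(1)$. At most $B$ consecutive slots can be skipped, so together with Lemma 3(b) we get
$$\mathcal D(B)\subset\Big[\frac1{B+1},\ \frac1{(1-\theta)\sqrt B}\Big].$$
The closed sets $\{B:\max\mathcal D(B)\ge\beta\}$ and $\{B:\min\mathcal D(B)\le\beta\}$ are nonempty and cover $[1,\infty)$, so they intersect. Thus $\beta\in\mathcal D(B)$ for some $B$, and $B\ge B_0$ under either hypothesis.

Integrate the inequality of Lemma 5 against any design. The terms in $H$ cancel. A design of duty at most $\beta$ therefore costs at least $c-\lambda\beta$, and the threshold design of duty $\beta$ costs exactly this. ∎

## V. Trade-off Between Delay and Duty Cycle

We now let $\beta$ vary with $\alpha$. In this section $K$ does not depend on $\beta$, and $o(1)$ refers to $\beta\gamma\to\infty$, uniformly in $\beta$.

**Lemma 6.** *Every feasible policy has $\langle x(1-M)\rangle\ge(c_P-o(1))/\beta-2c_P$.*

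**Theorem 5.** *Suppose $I<\infty$. As $\beta/\alpha\to\infty$, uniformly in $\beta\in(0,1]$,*
$$\mathsf W(\alpha,\beta)\sim\frac{\log(\beta/\alpha)}I+\frac{c_L}\beta,\qquad\mathsf C(\alpha,\beta)\sim\frac{\log(\beta/\alpha)}I+\frac{c_P}\beta.$$
*In the non-arithmetic case, $|\kappa(\beta)-c_P/\beta|\le K(1+|\log\beta|)$.*

*Proof.* We show that
$$U(\log\gamma)+\frac{c_P-o(1)}\beta-K(1+|\log\beta|)\le\mathsf S(\alpha,\beta)\le U(\log\beta\gamma)+\frac{c_P+o(1)}\beta+K.\tag{10}$$
With Theorem 2 this gives the statements on $\mathsf C$ and $\kappa$. The statement on $\mathsf W$ follows from (4), because (7) and (10) give $\mathsf W(\alpha/\beta,1)\sim\log(\beta\gamma)/I$.

*Lower bound.* Put $Q=\langle x(1-M)\rangle$. Lemma 3 with $A=\gamma$, together with Jensen's inequality, gives
$$\mathsf{SADD}\ge U(\log\gamma)+Q-K\log(2+Q).$$
Now apply Lemma 6.

*Upper bound.* Put $t=\log\beta\gamma$. In each cycle, observe until the log-likelihood ratio of the cycle leaves $(0,t)$. Stop if it leaves upwards. Otherwise its likelihood ratio is some $a\le1$; sleep for $z=\lceil s(1-a)\rceil$ slots and start again. Set $z=0$ for a cycle ending in an alarm, and choose
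$$s=\frac m{\beta p'},\qquad p'=\mathbb E_\infty[1-a;\ \text{no alarm}]\to p.$$
Then $\mathbb E_\infty z\ge m/\beta$. Hence $\mathsf{DC}\le\beta$ and $T\ge e^t\,\mathbb E_\infty z\ge\gamma$.

After the change, at most $U(t)$ observations are needed on average. The mean total sleep under $\mathbb P_1$, counted from the start of a cycle, is
$$w=\frac{\mathbb E_\infty[az]}{\mathbb P_1(\text{cycle ends in alarm})}\le\frac{s(p_2-p)+1}p.$$
A change during a sleep adds the remainder of that sleep. A change in an observed slot adds at most one sleep. Averaging over change points with Wald's identity gives
$$\mathsf{SADD}\le U(t)+w+\beta(s+1)+\frac{\mathbb E_\infty[z(z+1)]}{2\mathbb E_\infty z}.$$
Since $\mathbb E_\infty(1-a)^2=2p-p_2$, the last term is at most $s(2p-p_2)/(2p')+K$. The total is at most $U(t)+s\,(p_2/(2p)+o(1))+K$, which is the upper bound in (10). ∎

By monotonicity in $\beta$, the first-order delay $|\log\alpha|/I$ of [1] is attainable if and only if $\beta|\log\alpha|\to\infty$. Cao [10] found the same transition for Lorden's criterion in his setting.

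As an example, take $f_0=\text{Bernoulli}(u)$ and $f_1=\text{Bernoulli}(1-u)$ with $u<1/2$. Then $c_L=(1-u)/(1-2u)^2$ and $c_P=1/(2(1-2u)^2)$.

The policy in the proof sleeps for a time proportional to $1-a$. DE-CuSum with truncation level $h\in(0,\infty]$ sleeps for $\lceil g/\mu\rceil$ slots, where $g=\min\{h,-\log a\}$. The difference affects the leading term.

**Corollary 1.** *Suppose $D(f_0\|f_1)<\infty$, and fix $h$. Let $\beta/\alpha\to\infty$ and $\beta|\log\alpha|\to0$. Then every feasible choice of the other DE-CuSum parameters has*
$$\liminf\frac{\mathsf{CADD}}{\mathsf C(\alpha,\beta)}\ge1+\frac m{2c_P}\,\mathbb E_\infty\Big(\frac g{\mathbb E_\infty g}-\frac{1-a}p\Big)^2.$$
*The right side exceeds $1$ whenever $L$ is atomless.*

*Proof.* In this regime $\mathsf C\sim c_P/\beta$. Let $z$ and $w$ be as above, now for DE-CuSum. Counting only changes that occur during a sleep,
$$\mathsf{SADD}\ge(1-\beta)w+\frac{\mathbb E_\infty z^2}{2(m+\mathbb E_\infty z)}.$$
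We may pass to a subsequence with $\mathsf{SADD}=O(1/\beta)$, and then $\mathbb E_\infty z=O(1/\beta)$. The constraint $T\ge\gamma$ now forces the alarm threshold to infinity. The constraint $\mathsf{DC}\le\beta$ then gives $\mathbb E_\infty g/\mu\ge(m-o(1))/\beta$. By monotone convergence,
$$\liminf\beta\,\mathsf{SADD}\ge m\Big(\frac{\mathbb E_\infty[ag]}{p\,\mathbb E_\infty g}+\frac{\mathbb E_\infty g^2}{2(\mathbb E_\infty g)^2}\Big)=c_P+\frac m2\,\mathbb E_\infty\Big(\frac g{\mathbb E_\infty g}-\frac{1-a}p\Big)^2.$$
For the last claim, $g/(1-a)$ takes each value for at most two values of $a$. ∎

## VI. Conclusions and Future Work

We solved the data-efficient Lorden problem exactly, and found the value of the data-efficient Pollak problem up to $o(1)$. We also determined both values to first order for all duty cycles with $\beta/\alpha\to\infty$.

Two questions remain. We have not found an exactly optimal policy for Pollak's criterion, and Theorem 2 leaves a relative gap of order $\varepsilon_0$. Also, Theorem 3 holds for every $\beta$, but we have not proved that (9) is solved by a threshold design when $I<\log2$ and $\beta$ is not small.

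## Appendix

*Proof of Lemma 1.* For $y\in[1,A]$, let $\hat Y_0^y=y$ and $\hat Y_k^y=\min\{A,\max\{1,\hat Y_{k-1}^yL_k\}\}$. These chains are ordered in $y$. They all coincide from the first time that $S_k\le-\log A$, and this time has geometric tails under $\mathbb P_\infty$. So
$$V(y)=\sum_{k\ge0}\mathbb E_\infty\big[r(\hat Y_k^y)-r(\hat Y_k^A)\big]$$
is bounded and nonincreasing, with $V(A)=0$. Conditioning the partial sums on $L_1$ gives
$$\mathbb E_\infty V(\hat Y_1^y)=V(y)-r(y)+\lambda,\qquad\lambda=\lim_k\mathbb E_\infty r(\hat Y_k^y),$$
and $\lambda$ does not depend on $y$. Put $V=0$ above $A$. The left side of the asserted inequality is nonincreasing in $y$ and vanishes at $A$, so the inequality also holds for $y>A$. ∎

*Proof of Lemma 2.* Let the state of $\Psi$ be its whole history, including its private randomization, and let $\iota$ be the law of the initial state. Put
$$\rho=\frac1T\sum_{j\ge0}\mathbb P_\infty(\text{state after }j\text{ slots}\in\cdot\ ,\ \tau>j).$$
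The new policy draws a state from $\rho$ by simulation and then acts as $\Psi$ does. After each slot without an alarm, it redraws its state from $\iota$ with probability $1/T$.

Under $\mathbb P_\infty$, one slot of $\Psi$ sends $\rho$ to the sub-probability measure $\rho-\iota/T$. The reset sends this measure to
$$(1-1/T)(\rho-\iota/T)+(1/T)(1-1/T)\,\iota=(1-1/T)\,\rho.$$
So the new stopping time is geometric with mean $T$, and the state given survival always has law $\rho$. This proves the statements on $T$ and on the duty cycle.

Without resets, the mean post-change time to alarm is $\mathsf{SADD}$ from $\rho$ and $\mathbb E_1\tau$ from $\iota$. Let $t_\rho$ and $t_\iota$ be the same means with resets. They are finite, because each attempt from $\iota$ has a positive chance of finishing. A run of mean length $l$ is interrupted with probability at most $l/T$. Hence
$$t_\iota\le(1+t_\iota/T)\,\mathbb E_1\tau,\qquad t_\rho\le(1+t_\iota/T)\,\mathsf{SADD}.$$
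Eliminate $t_\iota$, and note that the new policy has $\mathsf{CADD}+1=t_\rho$. ∎

*Proof of Lemma 3.* (a) Let $v(x)=\int_0^xU(\log(A/y))\,dy$, a cost function for the classical one-sided sequential test. Then $0\le v\le v(A)=k_0A$.

For $t>0$ we have $U(t)=1+\mathbb E_1U(t-\log L)$, and $U(t)=0$ for $t\le0$. Integrating, and using $\mathbb E_\infty[Lf(L)]=\mathbb E_1f(L)$, gives
$$v(x)-\mathbb E_\infty v(xL)\le x,$$
with equality for $x\le A$. The conditional mean of $v(R_n)-v(R_{n-1})$ is thus at least $\delta_A(x_n)-x_nM_n$. Summing over $n\le\tau$ proves the inequality.

For the stated stopping time every step is an equality, and $v(R_\tau)\ge v(A-1)\ge k_0A-U(1)$.

(b) We have $\sqrt{x_{n+1}}\le1+\sqrt{x_nL_n^{M_n}}$. So the conditional mean of $\sqrt{x_{n+1}}-\sqrt{x_n}$ is at most $1-(1-\theta)M_n\sqrt{x_n}$. For a policy, sum to $\tau\wedge k$, use $x_{n+1}\ge x_1$, and let $k\to\infty$. For a design, use stationarity. The second bound follows from the Cauchy–Schwarz inequality.

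(c) Subadditivity gives $|U(\log A-\log y)-U(\log A)|\le U(|\log y|)$. Integrate this, and use (2), which holds locally uniformly in $s$ by monotonicity. ∎

*Proof of Lemma 4.* Define a controller as follows. Draw $\tilde x_1$ from the law of $x$ under the design. Observe in slot $n$ with probability $\mathbb P(M=1\mid x=\tilde x_n)$, and put $\tilde x_{n+1}=1+\tilde x_nL_n^{M_n}$. This process is stationary under $\mathbb P_\infty$.

Write $\Pi_n=\prod_{k\le n}L_k^{M_k}$ and $\hat x_n=\sum_{\nu\le n}\Pi_{n-1}/\Pi_{\nu-1}$. Then $\tilde x_n=\hat x_n+(\tilde x_1-1)\Pi_{n-1}\ge\hat x_n$. We need two facts.

First, by (1) and stationarity,
$$Q\ge\mathbb E_\infty[\hat x_n(1-M_n)]=\sum_{j\le n}\mathbb P_1(M_j=0).\tag{11}$$

Second, a stationary sequence cannot tend to infinity, so the controller observes infinitely often. Hence $\beta'>0$ and $\Pi_n\to0$ almost surely. It follows that $\hat x_n$ converges in law to $x$.

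Now divide time into periods of length $J=\lceil A^{3/4}\rceil$, and use an independent copy of the controller in each period. Stop when the true statistic $x_{n+1}$ exceeds $A$. Any $\lceil A\rceil$ consecutive slots with all $L_k\ge1$ force an alarm, so $T<\infty$. The martingale property of $R_n-n$ gives $T\ge A-1$. The mean number $n_*$ of periods started therefore satisfies $Jn_*/T\to1$. Wald's identity gives $N\le\beta'Jn_*$, which is the first claim.

In the period that follows slot $t=jJ$, we have $x_{t+i}=\hat x_i+R_t\Pi_{i-1}$, where $\hat x$ and $\Pi$ refer to that period. By (1) and (11), the conditional mean of the sum of $x_n(1-M_n)$ over the period is at most $QJ+QR_t$. Put
$$E=\sum_j\mathbb E_\infty\big[\sqrt{R_{jJ}};\ \tau>jJ\big]\le n_*\sqrt A.$$
We have $\sqrt{R_{t+J}}\le\sqrt{\tilde x_{J+1}}+\sqrt{R_t\Pi_J}$ and $\mathbb E_\infty\sqrt{\Pi_J}\le1-\beta'(1-\theta)$. Hence
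$$E\le n_*\,\mathbb E\sqrt x+(1-\beta'(1-\theta))\,E,$$
so $E=O(n_*)$. Since $R_t\le A$ before the alarm,
$$\langle x(1-M)\rangle\le\frac{QJn_*+Q\sqrt A\,E}T=Q+o(1).$$

Finally let $\psi_c=\min\{\psi,c\}$ for $c>0$. This function is bounded and nondecreasing, and $x_{t+i}\ge\hat x_i$. The unused part of the last period contributes at most $cJ$, so
$$T\langle\psi\rangle\ge n_*\sum_{i\le J}\mathbb E_\infty\psi_c(\hat x_i)-cJ.$$
Let $A\to\infty$ and then $c\to\infty$. ∎

*Proof of Lemma 5.* If every slot is observed and $x_1=x$, then $x_{n+1}=e^{S_n}(x+\sum_{k\le n}e^{-S_k})$. At time $\sigma$ this equals $ax+b$, where $a\le1$ and $1\le b\le\sigma$.

Let $\Xi=\sum_{k\ge1}e^{-S_k}$. Since $\mathbb E_1L^{-1/2}=\theta$, we have $\mathbb E_1\sqrt\Xi<\infty$. Put
$$D_0(x)=-\frac1I\,\mathbb E_1\log(x+\Xi).$$
Conditioning on $L_1$ gives $D_0(x)=1+\mathbb E_1D_0(1+xL)$. In particular $D_0(0)-D_0(1)=1$, so by convexity $D_0(x)-D_0(x+1)\le1$ for all $x\ge0$.

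*Step 1: the derivative of the potential.* Let $\mathcal K$ be the set of nonincreasing functions $D$ on $[1,\infty)$ such that $D(x)-D(x+1)\le1$ and $D-D_0$ is bounded. It contains $D_0$. For $D\in\mathcal K$ define
$$\mathcal QD(x)=D_0(x)+\mathbb E_1[(D-D_0)(ax+b);\ \sigma<\infty].$$
By the strong Markov property at $\sigma$,
$$\mathcal QD(x)=\text{const}-\frac1I\,\mathbb E_1[\log(x+\Xi);\ \sigma=\infty]+\mathbb E_1[D(ax+b);\ \sigma<\infty].$$
Thus $\mathcal QD$ is nonincreasing. Because $a\le1$,
$$\mathcal QD(x)-\mathcal QD(x+1)\le1-s(x),\qquad s(x)=p\Big(1-\frac{\log(1+1/x)}I\Big).\tag{12}$$
The function $s$ is increasing, and it is nonnegative for $x\ge x_*=\max\{1,(e^I-1)^{-1}\}$.

Fix $B\ge x_*$. Put $\mathcal TD(x)=k+\mathcal QD(x+k)$, where $k$ is the least nonnegative integer with $x+k\ge B$. Then $\mathcal T$ maps $\mathcal K$ into itself; monotonicity at the points $B,B-1,\dots$ follows from (12) at $x=B$. It is also a contraction in the supremum norm, with factor $1-p$. Let $D$ be its fixed point, and put $e=D-D_0$.

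For $x\ge B$ we have $e(x)=\mathbb E_1[e(ax+b);\sigma<\infty]$. Iterate this until the state falls below $B$. Since $e^{-S_n}$ is a $\mathbb P_1$-martingale, that event has probability at most $B/x$. Hence $e(x)=O(1/x)$.

*Step 2: skipping.* Let $V(x)=\int_1^xD$ and $u(x)=\int_1^xe$. Define
$$\varphi(x)=x-c+V(x+1)-V(x),\qquad\ell(x)=x-c+\lambda+\mathbb E_\infty V(1+xL)-V(x).$$
The derivative $\varphi'=1-D(x)+D(x+1)$ is nonnegative, and it is zero below $B$. Choose $c$ so that $\varphi(B)=0$. Then $\varphi\ge0$, with equality on $[1,B]$.

*Step 3: observing.* The equation for $D_0$ gives $\ell(x)=\lambda'+\mathbb E_\infty u(1+xL)-u(x)$, where $\lambda'-\lambda$ is a constant. Both $u$ and $\ell$ are $O(\sqrt x)$, and
$$\sum_{n\ge0}\mathbb E_\infty[\sqrt{x_{n+1}};\ \sigma>n]\le\frac{\sqrt x+m}{1-\theta}.$$
So all sums below converge absolutely, and
$$\bar\ell(x):=\mathbb E_\infty\sum_{n=0}^{\sigma-1}\ell(x_{n+1})=m\lambda'+\mathbb E_\infty u(ax+b)-u(x).$$
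The derivative of $\bar\ell$ is $\mathcal QD-D$. It is zero above $B$. Below $B$ it is at most $-\sum_{j<k}s(x+j)$, by (12). Choose $\lambda$ so that $\bar\ell(B)=0$. Then $\bar\ell$ is nonnegative and nonincreasing on $[x_*,\infty)$, and it vanishes on $[B,\infty)$.

To recover $\ell$ we use the path splitting of Wiener–Hopf theory [16, Ch. XII]. Split a path with $S_1,\dots,S_n>0$ at the last index $j\ge1$ at which it is minimal. This gives
$$\ell(x)=\bar\ell(x)-\sum_{j\ge1}\mathbb E_\infty[\bar\ell(x_{j+1});\ E_j],\qquad E_j=\Big\{0<S_j=\min_{1\le i\le j}S_i\Big\}.$$
Reversing the increments shows that $\sum_j\mathbb P_\infty(E_j)=\varpi$, where $\varpi=\mathbb P_\infty(\sup_nS_n>0)<1$. On $E_j$ we have $x_{j+1}>x$. Hence $\ell=0$ on $[B,\infty)$, and $\ell\ge(1-\varpi)\bar\ell\ge0$ on $[x_*,B]$.

If $I\ge\log2$, then $x_*=1$ and we may take $B_0=1$. In general $\bar\ell'\le K$ on $[1,x_*]$, with $K$ independent of $B$. On that interval,
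$$\ell\ge(1-\varpi)\,\bar\ell(x_*)-2Kx_*.$$
Since $\bar\ell(x_*)\ge\int_{x_*}^Bs\to\infty$, we get $\ell\ge0$ on $[1,\infty)$ once $B$ is large.

*Step 4: conclusion.* From $\varphi(B)=\ell(B)=0$ and the concavity of $V$,
$$\lambda=V(1+B)-\mathbb E_\infty V(1+BL)\ge0.$$
Let $F(y)=y\log y-y$ and $H(x)=V(x)+F(x-1)/I$. We have $\psi(x)=F(x)-F(x-1)$ and $\mathbb E_\infty F(xL)=F(x)+Ix$. So the expression in the lemma equals $\varphi(x)$ if $M=0$, and $\ell(x)$ if $M=1$. Finally,
$$H'(x)=e(x)-\frac1I\,\mathbb E_1\log\frac{x+\Xi}{x-1}=O((x-1)^{-1/2}),$$
so $H=O(\sqrt x)$. ∎

*Proof of Lemma 6.* We use the running-minimum solution of a put-type stopping problem, in the manner of [17]. Let $Y=\exp(\inf_{n\ge0}S_n)$, which is positive under $\mathbb P_1$, and let $\eta=\mathbb E_1Y$. Splitting at $\sigma$ gives $\eta=p+(1-p_2)\eta$, so $\eta=p/p_2$. For $c>0$ put
$$D(x)=\mathbb E_1(c-xY/\eta)^+,\qquad f(x)=\int_0^xD,\qquad b=c\eta.$$
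The function $D$ is nonincreasing, and $D(x)\ge(c-x)^+$, with equality for $x\le b$.

The variable $Y$ has the law of $\min\{1,LY'\}$, where $Y'$ is an independent copy of $Y$. Therefore $D(x)\ge\mathbb E_1D(xL)$, with equality for $x\ge b$. Integrating gives
$$f(x)-\mathbb E_\infty f(xL)\le\lambda$$
for a constant $\lambda$, with equality for $x\ge b$.

To compute $\lambda$, apply optional stopping to $f(be^{S_n})+\lambda n$ at $\sigma$. This is justified because $f(x)=o(x)$ and $\mathbb E_\infty e^{S_n}=1$. We get
$$\lambda m=f(b)-\mathbb E_\infty f(ab)=cbp-b^2p_2/2,\qquad\text{so}\qquad\lambda=\frac{c^2}{4c_P}.$$

For any policy, the conditional mean of $f(R_n)-f(R_{n-1})$ is at least
$$D(x_n)-\lambda M_n\ge(c-x_n)(1-M_n)-\lambda M_n.$$
Sum to $\tau\wedge k$, and use $\mathbb E_\infty f(R_{\tau\wedge k})\le f(T)$, which holds by concavity. For a feasible policy this gives
$$\langle x(1-M)\rangle\ge c(1-\beta)-\lambda\beta-f(\gamma)/\gamma.$$
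Take $c=2c_P/\beta$. The first two terms sum to $c_P/\beta-2c_P$. By bounded convergence,
$$\frac{f(\gamma)}\gamma=c\,\mathbb E_1\int_0^1\Big(1-\frac{y\,\beta\gamma\,Y}{2c_P\eta}\Big)^+dy=\frac{o(1)}\beta.\qquad∎$$

## References

[1] T. Banerjee and V. V. Veeravalli, "Data-efficient quickest change detection in minimax settings," arXiv:1211.3729; *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[2] G. Lorden, "Procedures for reacting to a change in distribution," *Ann. Math. Statist.*, vol. 42, pp. 1897–1908, 1971.

[3] M. Pollak, "Optimal detection of a change in distribution," *Ann. Statist.*, vol. 13, pp. 206–227, 1985.

[4] E. S. Page, "Continuous inspection schemes," *Biometrika*, vol. 41, pp. 100–115, 1954.

[5] G. V. Moustakides, "Optimal stopping times for detecting changes in distributions," *Ann. Statist.*, vol. 14, pp. 1379–1387, 1986.

[6] A. G. Tartakovsky, M. Pollak, and A. S. Polunchenko, "Third-order asymptotic optimality of the generalized Shiryaev–Roberts changepoint detection procedures," arXiv:1005.1129.

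[7] A. Tajer, "Pollak's minimax quickest change detection: Non-asymptotic optimality," arXiv:2608.29491.

[8] T. Banerjee and V. V. Veeravalli, "Data-efficient minimax quickest change detection with composite post-change distribution," arXiv:1410.3450.

[9] P. V. N. Lubenia and T. Banerjee, "Quickest change detection with cost-constrained experiment design," arXiv:2509.14186.

[10] Y. Cao, "The cost of selective labeling in sequential risk monitoring," arXiv:2611.00576.

[11] D. Assaf and Y. Ritov, "Dynamic sampling procedures for detecting a change in the drift of Brownian motion: A non-Bayesian model," *Ann. Statist.*, vol. 17, pp. 793–800, 1989.

[12] T. Banerjee and V. V. Veeravalli, "Data-efficient quickest change detection with on-off observation control," *Sequential Analysis*, vol. 31, pp. 40–77, 2012.

[13] R. C. Dalang and A. N. Shiryaev, "A quickest detection problem with an observation cost," arXiv:1505.07612.

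[14] M. Pollak and A. G. Tartakovsky, "Optimality properties of the Shiryaev–Roberts procedure," *Statist. Sinica*, vol. 19, pp. 1729–1739, 2009.

[15] A. Gut, *Stopped Random Walks*, 2nd ed. Springer, 2009.

[16] W. Feller, *An Introduction to Probability Theory and Its Applications*, vol. II, 2nd ed. Wiley, 1971.

[17] D. A. Darling, T. Liggett, and H. M. Taylor, "Optimal stopping for partial sums," *Ann. Math. Statist.*, vol. 43, pp. 1363–1368, 1972.
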